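\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dist}{dist}
\newenvironment{Prf}[1]{\medskip\noindent\emph{Proof of #1.}}{\hfill$\Box$\medskip}

\begin{document}

\title[Two weight inequalities for Bergman projections]{Two weight inequalities for Bergman projections induced by doubling weights}
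\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\om$ be a radial weight on the unit disc with $\widehat\om(r)\le C\widehat\om\left(\frac{1+r}2\right)$, where $\widehat\om(r)=\int_r^1\om(s)\,ds$, and let $1<p,q<\infty$. The weights $\nu$ and $\eta$, radial or not, for which the Bergman projection $P_\om$ is bounded from $L^p_\nu$ to $L^q_\eta$, or to $L^{q,\infty}_\eta$, are characterized by quadratic testing on dyadic Carleson squares and by a quadratic condition of Muckenhoupt type. The result holds for arbitrary finite measures, and the Bergman kernel is allowed to have zeros. For $p=q=2$ the conditions are scalar, and the doubling hypothesis is proved to be necessary: testing controls the norm of $P_\om$ for all pairs of measures if and only if $\om$ is doubling.
\end{abstract}

\maketitle

\section{Introduction and main results}

By a weight we mean a non-negative integrable function on the unit disc $\D$, and we call it radial if it depends on $|z|$ only. Radial weights $\om$ are always assumed to satisfy $\widehat\om(r)=\int_r^1\om(s)\,ds>0$ for $0\le r<1$. We write $L^p_\om$ for the Lebesgue space of the measure $\om\,dA$, where $dA$ is the normalized area measure, and $A^p_\om$ for its subspace of analytic functions. When $\om$ is radial, the reproducing kernel of $A^2_\om$ is
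    $$
    K(z,w)=\sum_{n=0}^\infty\frac{(z\overline w)^n}{m(n)},\qquad m(s)=2\int_0^1r^{2s+1}\om(r)\,dr,
    $$
and the Bergman projection is $P_\om(f)(z)=\int_\D f(w)K(z,w)\om(w)\,dA(w)$. The class $\DD$ consists of the radial weights for which $\widehat\om(r)\le C\widehat\om\left(\frac{1+r}2\right)$ for some $C>1$ and all $0\le r<1$. An equivalent requirement is
    \begin{equation}\label{moments}
    m(x)\le Cm(2x),\quad x>0,
    \end{equation}
see \cite[Lemma~2.1]{Pel} and \cite{PR21}.

The subject of this paper is the two weight inequality
    \begin{equation}\label{twoweight}
    \|P_\om(f)\|_{L^q_\eta}\le C\|f\|_{L^p_\nu},\quad f\in L^p_\nu,
    \end{equation}
together with its weak type counterpart. Korhonen, Pel\'aez and R\"atty\"a \cite{KPR} studied the strong and weak type inequalities for a radial Hardy averaging operator, and proposed that operator as a model for $P_\om$. For the projection itself, the theory goes back to B\'ekoll\'e and Bonami \cite{BB}, who treated standard weights $\om$ with $\eta=\nu$ and $p=q$. Regular radial weights were considered in \cite{PR16,KPR2}, and non-radial weights, under additional hypotheses on $\om$, in \cite{PRW,DHWW}. Two radial problems have been settled recently. By the work of Pel\'aez and R\"atty\"a \cite{PR21} and Li and Wang \cite{LW}, $P_\om$ is bounded on $L^p_\om$, $p\ne2$, exactly when $\om\in\DD$. The boundedness of $P_\om$ on $L^p_\nu$ for radial $\nu$ is described by a moment condition in \cite{Mom}.

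For two unrelated non-radial weights the problem is akin to the two weight problem for the Hilbert transform, solved in \cite{LSSU,Lacey,Hyt}. Aleman, Pott and Reguera \cite{APR} treated the case $\om\equiv1$, $p=q=2$ for the weights arising from Toeplitz products. Cao, Li and Zhou \cite{CLZ} have now settled the case $\om\equiv1$, $p=q=2$ for arbitrary measures, and this is the closest predecessor of the present work. We characterize \eqref{twoweight} for all $\om\in\DD$, all $1<p,q<\infty$ and all weights $\nu$ and $\eta$. We also show that $\DD$ is the exact class in which such a theorem holds.

It is convenient to work with measures. Let $\sigma$ and $\mu$ be finite positive Borel measures on $\D$, and set
    $$
    P_{\om,\sigma}(f)(z)=\int_\D f(w)K(z,w)\,d\sigma(w),\quad z\in\D.
    $$
The formal adjoint of $P_{\om,\sigma}:L^p_\sigma\to L^q_\mu$ is $P_{\om,\mu}$. The inequality \eqref{twoweight} is the case $d\sigma=(\om/\nu)^{p'}\nu\,dA$, $d\mu=\eta\,dA$. Nothing is lost by assuming that this $\sigma$ is finite. Indeed, $|K(z,w)|\asymp1$ for $z$ near the origin, so $P_\om$ is defined on $L^p_\nu$ only if $L^p_\nu\subset L^1_\om$.

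Let $|I|$ be the normalized length of an arc $I$ of the unit circle $\T$. The Carleson square of $I$ is $S(I)=\{z\in\D:z/|z|\in I,\ 1-|z|\le|I|\}$, with $S(\T)=\D$, and we abbreviate $\chi_I=\chi_{S(I)}$. Dyadic arcs are half-open and arise from $\T$ by successive bisection. To each of them we attach a truncation of the maximal Bergman projection,
    $$
    P^+_{\om,\sigma,I}(f)(z)=\chi_I(z)\int_{\{w\,:\,|1-z\overline w|\ge|I|/2\}}f(w)|K(z,w)|\,d\sigma(w).
    $$
Let $X=L^p_\sigma$, and let $Y$ be either $L^q_\mu$ or $L^{q,\infty}_\mu$. Their associate spaces are $X'=L^{p'}_\sigma$ and $Y'=L^{q'}_\mu$ or $L^{q',1}_\mu$. Denote by $\mathcal T$ and $\mathcal M$ the best constants in
    \begin{align}
    \Big\|\Big(\sum_j\big|a_j\chi_{I_j}P_{\om,\sigma}(\chi_{I_j})\big|^2\Big)^{\frac12}\Big\|_Y
    &\le\mathcal T\,\Big\|\Big(\sum_j|a_j|^2\chi_{I_j}\Big)^{\frac12}\Big\|_X,\label{testing}\\
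    \Big\|\Big(\sum_j\big|P^+_{\om,\sigma,I_j}(f_j)\big|^2\Big)^{\frac12}\Big\|_Y
    &\le\mathcal M\,\Big\|\Big(\sum_j|f_j|^2\Big)^{\frac12}\Big\|_X,\label{muck}
    \end{align}
taken over all finite sequences of dyadic arcs $I_j$, scalars $a_j$ and functions $f_j$. The constants $\mathcal T^*$ and $\mathcal M^*$ are obtained by interchanging $\sigma$ and $\mu$ and replacing $(X,Y)$ by $(Y',X')$. Quadratic conditions of this kind are due to Hyt\"onen and Vuorinen, see \cite{Vuo,LSSW}. Our main result reads as follows.

\begin{theorem}\label{th:main}
Let $\om\in\DD$ and $1<p,q<\infty$, and let $\sigma$ and $\mu$ be finite positive Borel measures on $\D$. Let $Y$ be $L^q_\mu$ or $L^{q,\infty}_\mu$. Then the following statements are equivalent:
\begin{itemize}
\item[\rm(i)] $P_{\om,\sigma}:L^p_\sigma\to Y$ is bounded;
\item[\rm(ii)] the constants $\mathcal T$, $\mathcal T^*$, $\mathcal M$ and $\mathcal M^*$ are finite.
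\end{itemize}
Moreover,
    $$
    \|P_{\om,\sigma}\|_{L^p_\sigma\to Y}\asymp\mathcal T+\mathcal T^*+\mathcal M+\mathcal M^*,
    $$
with constants depending only on $\om$, $p$ and $q$.
\end{theorem}

When $p=q=2$, one arc at a time suffices, and the conditions reduce to the finiteness of
    \begin{equation}\label{scalar}
    \begin{split}
    \mathcal C(\sigma,\mu)&=\sup_I\int_{S(I)}\int_{\{w\,:\,|1-z\overline w|\ge|I|/2\}}|K(z,w)|^2\,d\sigma(w)\,d\mu(z)\\
    &\quad+\sup_I\frac1{\sigma(S(I))}\int_{S(I)}|P_{\om,\sigma}(\chi_I)|^2\,d\mu
    \end{split}
    \end{equation}
and of $\mathcal C(\mu,\sigma)$, the suprema being over dyadic arcs. There is also a criterion by testing alone. A polar rectangle is a subset of $\D$ obtained by restricting the modulus to an interval and the argument to an arc. For $\kappa\in\N$, let $\mathcal T_\kappa$ be the best constant in
    $$
    \|P_{\om,\sigma}(\vp\chi_E)\|_{L^2_\mu}\le\mathcal T_\kappa\|\vp\chi_E\|_{L^2_\sigma},\qquad
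    \|P_{\om,\mu}(\vp\chi_E)\|_{L^2_\sigma}\le\mathcal T_\kappa\|\vp\chi_E\|_{L^2_\mu},
    $$
where $E$ is any polar rectangle and $\vp$ is any analytic polynomial of degree less than $\kappa$. Each of these two criteria characterizes the class $\DD$.

\begin{theorem}\label{th:sharp}
Let $\om$ be a radial weight. Then the following statements are equivalent:
\begin{itemize}
\item[\rm(i)] $\om\in\DD$;
\item[\rm(ii)] $\|P_{\om,\sigma}\|^2_{L^2_\sigma\to L^2_\mu}\asymp\mathcal C(\sigma,\mu)+\mathcal C(\mu,\sigma)$ for all finite measures $\sigma$ and $\mu$;
\item[\rm(iii)] there exists $\kappa\in\N$ such that $\|P_{\om,\sigma}\|_{L^2_\sigma\to L^2_\mu}\lesssim\mathcal T_\kappa$ for all finite measures $\sigma$ and $\mu$.
\end{itemize}
\end{theorem}

A consequence is the solution of Sarason's problem on Toeplitz products for every doubling weight. The case $\om\equiv1$ is in \cite{APR}.

\begin{corollary}\label{co:toeplitz}
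Let $\om\in\DD$ and $f,g\in A^2_\om$, and set $d\sigma=|g|^2\om\,dA$ and $d\mu=|f|^2\om\,dA$. Then the Toeplitz product $h\mapsto fP_\om(\overline gh)$ is bounded on $A^2_\om$ if and only if $\mathcal C(\sigma,\mu)+\mathcal C(\mu,\sigma)<\infty$.
\end{corollary}

The main obstacle in the proof is that $K$ may vanish \cite{Zey,Per}. Sharp upper estimates for $K$ are known \cite{PRWW}, but the measures may concentrate where $K$ is much smaller than its majorant. Hence the norm of $P_{\om,\sigma}$ gives no control of the products $\sigma(S(I))\mu(S(I))$, and the Muckenhoupt conditions on which the known two weight theorems rest are unavailable. We show instead that $K(\cdot,w)$ continues across $\T$, and that at each scale it is a polynomial of bounded degree times a function of essentially constant modulus. This allows us to approximate $K$ by polynomials with an error that is small \emph{relative to $|K|$ itself}. It also shows that, near each boundary point, the off-diagonal part of $P_\om$ is dominated by finitely many Hardy operators plus a harmless remainder. In this sense the model proposed in \cite{KPR} does govern the non-radial problem.

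Several ideas are borrowed. Li, Shen, Volberg and Wick \cite{LSVW} proved the two weight theorem for the Riesz transforms by means of the polynomial projections of \cite{RSW}, the embedding theorem of Culiuc and Treil \cite{CT}, and a separation of doubling and non-doubling cubes. We use all three devices. The reduction of an $L^p$-inequality to an $L^2$-theorem with accretive test functions, in the sense of \cite{NTV}, is the strategy of Li, Sawyer, Shen and Wick \cite{LSSW}. We implement it through a factorization argument of Kalton, Lorist and Weis \cite{KLW}. Our $L^2$-theorem is proved directly for accretive test functions, on a single tree of Whitney arcs and without random grids.

Section~\ref{sec:kernel} contains the kernel estimates, and Section~\ref{sec:hilbert} the $L^2$-theorem. Theorem~\ref{th:main} is proved in Section~\ref{sec:Lp}. In Section~\ref{sec:sharp} we prove Theorem~\ref{th:sharp} and Corollary~\ref{co:toeplitz}, and give an example.

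As usual, $p'=p/(p-1)$, and $D(z,r)$ is the Euclidean disc of center $z$ and radius $r$. We write $a\lesssim b$ if $a\le Cb$ with a constant $C$ independent of the measures, functions and arcs involved, and $a\asymp b$ if $a\lesssim b\lesssim a$. In Sections~\ref{sec:kernel}--\ref{sec:Lp} we assume $\om\in\DD$, and write $T=P_{\om,\sigma}$, $T^*=P_{\om,\mu}$ and $K_w=K(\cdot,w)$.

\section{Kernel estimates}\label{sec:kernel}

\subsection{Local structure of the kernel}

The function $\Psi(t)=(t\,m(1/t))^{-1}$ is decreasing. By \eqref{moments}, there is $\beta>0$ such that $\Psi(t)\lesssim\la^\beta\Psi(\la t)$ for $t>0$ and $\la\ge1$.

\begin{lemma}\label{le:structure}
There exist $c_0\in(0,1)$ and $N_0\in\N$ with the following property. If $z_0\in\overline\D$, $w\in\D$ and $\rho=|1-z_0\overline w|$, then $K_w$ extends analytically to $D(z_0,c_0\rho)$, and there
    $$
    K(z,w)=\Psi(\rho)\,G(z)\prod_{i=1}^n\frac{z-\zeta_i}\rho,
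    $$
where $0\le n\le N_0$, $|\zeta_i-z_0|\le\rho$, and $G$ is analytic with $|G|\asymp1$.
\end{lemma}

\begin{proof}
Write $K(z,w)=B(z\overline w)$. Since $xr^x\log\frac1r\le1$, we have
    $$
    |m(x+iy)-m(x)|\le\frac{2|y|}x\,m\left(\frac x2\right)\lesssim\frac{|y|}x\,m(x),\quad x>0.
    $$
Hence there is $\delta\in(0,1)$ such that $|m(x+iy)|\ge m(x)/2$ for $|y|\le2\delta x$. Thus $1/m$ is analytic and of polynomial growth in this sector. For $\zeta>0$, the residue theorem gives
    $$
    B(e^{-\zeta})=\frac1{m(0)}+\int\frac{e^{-s\zeta}}{m(s)(e^{2\pi is}-1)}\,ds,
    $$
where the path comes in along the ray $s=\frac12+(1+i\delta)t$, $t\ge0$, and goes out along the conjugate ray. The factor $(e^{2\pi is}-1)^{-1}$ is $-1+O(e^{-2\pi\delta t})$ on the first ray and $O(e^{-2\pi\delta t})$ on the second. On both rays $|e^{-s\zeta}|\lesssim e^{5\delta t}$ when $\operatorname{Re}\zeta>-\delta$ and $|\operatorname{Im}\zeta|<4$. Therefore
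    $$
    B(e^{-\zeta})=\int_0^\infty\frac{e^{-s\zeta}}{m(s)}\,ds+R(\zeta),
    $$
with $R$ bounded and analytic in this half-strip. Turning the ray of integration to $\arg s=\pm\arctan\delta$ continues the integral to $|\arg\zeta|<\frac\pi2+\frac12\arctan\delta$. By \eqref{moments}, it is dominated there by $\int_0^\infty e^{-cx|\zeta|}m(x)^{-1}\,dx\lesssim\Psi(|\zeta|)$. Consequently there is $c_1\in(0,1)$ such that, for each $u_0\in\overline\D\setminus\{1\}$ and $t=|1-u_0|$, the function $B$ is analytic and satisfies $|B|\lesssim\Psi(t)$ in $D(u_0,c_1t)$.

The positivity of the coefficients yields $B(1-t/2)\gtrsim\Psi(t)$. Moreover, $|1-u|\asymp t$ on the segment joining $1-t/2$ to $u_0$. A bounded number of applications of the three circles theorem along this segment gives $\max_{|u-u_0|\le\e t}|B(u)|\ge c(\e)\Psi(t)$ for each small $\e>0$.

Let $c_0=c_1/8$ and $F(\xi)=K(z_0+c_0\rho\xi,w)/\Psi(\rho)$. Then $|F|\lesssim1$ in $D(0,8)$ and $\max_{|\xi|\le1}|F(\xi)|\gtrsim1$. For $|w|$ bounded below this follows from the above, and for small $|w|$ from $B(0)\ne0$. By Jensen's formula, $F$ has a bounded number of zeros in $\overline{D(0,2)}$. Divide $F$ by the monic polynomial with these zeros. The quotient is bounded in $D(0,4)$, zero-free in $D(0,2)$, and bounded below at some point of $\overline\D$. By Harnack's inequality, its modulus is comparable to $1$ in $\D$.
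\end{proof}

Put $N=N_0+\beta$ and $\la_0=6/c_0$. Let $\kappa>N$ be an integer, and let $\PP$ be the space of analytic polynomials of degree less than $\kappa$. Constants may depend on $\kappa$.

\begin{lemma}\label{le:approx}
Let $z_0\in\overline\D$, $\ell>0$ and $w,w'\in\D$. Suppose that $|1-z_0\overline w|=\la\ell$ and $|1-z_0\overline{w'}|=\la'\ell$ with $\la,\la'\ge\la_0$. Then there exists $\vp\in\PP$ such that
    $$
    |K(z,w)-\vp(z)|\lesssim\la^{-\kappa}(\la')^N|K(z,w')|,\quad z\in D(z_0,\ell).
    $$
\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_\kappa$ be the zeros of $K_{w'}$ in $D(z_0,2\ell)$, supplemented by copies of $z_0$, and set $\Pi(z)=\prod_i(z-\xi_i)/\ell$. For $z\in D(z_0,\ell)$, Lemma~\ref{le:structure} gives
    $$
    |K(z,w')|\gtrsim\Psi(\la'\ell)(\la')^{-N_0}|\Pi(z)|\gtrsim\Psi(\ell)(\la')^{-N}|\Pi(z)|.
    $$
Let $\vp$ interpolate $K_w$ at the points $\xi_i$. Hermite's remainder formula on the circle $|z-z_0|=c_0\la\ell/2\ge3\ell$ gives $|K(z,w)-\vp(z)|\lesssim\Psi(\la\ell)\la^{-\kappa}|\Pi(z)|$. It remains to use $\Psi(\la\ell)\le\Psi(\ell)$.
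\end{proof}

\subsection{A Muckenhoupt type constant}

Let $\A=\A(\sigma,\mu)$ be the least constant such that
    \begin{equation}\label{HS}
    \int_{D(z_0,r)\cap\D}\int_{\{w\,:\,|1-z\overline w|\ge r\}}|K(z,w)|^2\,d\sigma(w)\,d\mu(z)\le\A^2,\quad z_0\in\overline\D,\quad0<r\le2,
    \end{equation}
and the same holds with $\sigma$ and $\mu$ interchanged. By covering with smaller discs, the inner restriction may be relaxed to $|1-z\overline w|\ge cr$ at the cost of a factor depending on $c$.

\begin{lemma}\label{le:HS}
The constant $\A$ is comparable to the supremum of the norms of the operators $P^+_{\om,\sigma,I}:L^2_\sigma\to L^2_\mu$ and $P^+_{\om,\mu,I}:L^2_\mu\to L^2_\sigma$ over dyadic $I$. It is also comparable to the supremum of their Hilbert--Schmidt norms. Moreover, $\A\lesssim\mathcal T_\kappa\le\|T\|_{L^2_\sigma\to L^2_\mu}$.
\end{lemma}

\begin{proof}
The Hilbert--Schmidt norms are clearly $\lesssim\A$. For the other estimates, cover $D(z_0,r)\cap\D$ by a bounded number of polar rectangles $E$ of diameter at most $\e r$. Let $F$ be the set of $w$ such that $|1-z\overline w|\ge r/2$ for all $z\in E$. If $\e$ is a small enough constant, then Lemma~\ref{le:approx} with $w=w'$ shows that, in $L^2_\mu(E)$, the distance from $K_w$ to $\PP$ is at most $\frac12\|K_w\|$ for each $w\in F$. Let $\{e_i\}$ be an orthonormal basis of $\PP\chi_E$ in $L^2_\mu$. Then
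    $$
    \int_F\int_E|K(z,w)|^2\,d\mu(z)\,d\sigma(w)\le\frac43\sum_i\int_F|T^*(e_i)|^2\,d\sigma.
    $$
By symmetry this gives $\A\lesssim\mathcal T_\kappa$. Further, $E$ is covered by a bounded number of dyadic squares $S(I)$ with $r/4<|I|\le r/2$ and of top halves $\{z\in S(I):1-|z|>|I|/2\}$ with $|I|>r/2$. We have $|1-z\overline w|\ge|I|/2$ when $w\in F$ and $z\in E$ lies in such a set. Thus $|K|\chi_{E\times F}$ is dominated by the sum of a bounded number of kernels of operators $P^+_{\om,\sigma,I}$, and the lemma follows.
\end{proof}

\subsection{Hardy operators}

For a set $\mathcal E\subset\D\times\D$, let $\|\mathcal E\|$ be the norm from $L^2_\sigma$ to $L^2_\mu$ of the integral operator with kernel $|K|\chi_{\mathcal E}$. We will use Muckenhoupt's theorem \cite{Muck} in the following form. Let $\mu_j,\sigma_k\ge0$ and let $\tau(j)$ be integers. If $\sum_{\tau(j)\ge k}\mu_j\sum_{i\le k}\sigma_i\le C^2$ for all $k$, then the matrix $(\sqrt{\mu_j\sigma_k}\,\chi_{\{k\le\tau(j)\}})$ has norm at most $2C$ on $\ell^2$.

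\begin{lemma}\label{le:hardy}
Let $a\in\T$ and $c>0$, and let $\mathcal H_a$ be the set of pairs $(z,w)$ such that $|1-z\overline w|\ge c(|z-a|+|w-a|)$. Then $\|\mathcal H_a\|\le C(\om,c)\A$.
\end{lemma}

\begin{proof}
Set $\Omega_j=\{z\in\D:2^{-j}\le|z-a|<2^{1-j}\}$ for $j\ge0$, and fix $j_0$ with $2^{3-j_0}\le c_0$. The parts of $\mathcal H_a$ in $\Omega_j\times\Omega_k$ with $|j-k|<j_0$ are handled by \eqref{HS}. By symmetry, it therefore suffices to bound the matrix with entries
    $$
    h_{jk}=\left(\int_{\Omega_j}\int_{\Omega_k}|K(z,w)|^2\,d\sigma(w)\,d\mu(z)\right)^{\frac12},\quad j\ge k+j_0.
    $$
We discard the indices $j$ with $\mu(\Omega_j)=0$. By \eqref{HS},
    \begin{equation}\label{corner}
    \sum_{j\ge k+j_0}\sum_{i\le k}h_{ji}^2\le\A^2,\quad k\ge0.
    \end{equation}

Let $w\in\Omega_i$, $i\le k$ and $j\ge k+j_0$, and let $c_n(w)$ be the Taylor coefficients of $K_w$ at $a$. Apply Lemma~\ref{le:structure} with $z_0=a$. The polynomial $K_w/G$ has degree at most $N_0$, so Cauchy's estimates for $1/G$ give
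    \begin{equation}\label{upper}
    |K(z,w)|\lesssim\sum_{n\le N_0}|c_n(w)|2^{-jn},\quad z\in\Omega_j.
    \end{equation}
Apart from at most $3N_0$ values of $j$, depending on $w$, the annulus $2^{-j-1}\le|z-a|<2^{2-j}$ contains none of the points $\zeta_i$. For the remaining $j$, the function $|K_w|$ is essentially constant on $2^{-j}\le|z-a|\le2^{1-j}$, and hence
    \begin{equation}\label{lower}
    |c_n(w)|2^{-jn}\lesssim|K(z,w)|,\quad z\in\Omega_j,\quad n\le N_0.
    \end{equation}

Fix $n\le N_0$, and put $\mu_j=4^{-jn}\mu(\Omega_j)$ and $\sigma_k=\int_{\Omega_k}|c_n|^2\,d\sigma$. Order the indices $j$ so that $\mu_j$ is non-increasing. Let $Z_{k,n}$ consist of the first $3N_0$ indices $j\ge k+j_0$ in this order, and let $L_k$ consist of the other indices $j\ge k+j_0$. The sets $L_k$ decrease with $k$. Removing $Z_{k,n}$ lowers the sum $\sum_{j\ge k+j_0}\mu_j$ at least as much as removing any other $3N_0$ indices. Hence \eqref{lower} and \eqref{corner} yield
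    $$
    \sum_{j\in L_k}\mu_j\sum_{i\le k}\sigma_i\lesssim\A^2.
    $$
By Muckenhoupt's theorem, the matrix $(\sqrt{\mu_j\sigma_k}\,\chi_{L_k}(j))$ has norm $\lesssim\A$. In view of \eqref{upper}, this takes care of the entries $h_{jk}$ with $j\notin Z_k=\bigcup_nZ_{k,n}$. The sets $Z_k$ have bounded cardinality, and $\sum_kh_{jk}^2\le\A^2$ by \eqref{corner}. Thus the remaining entries satisfy
    $$
    \sum_j\Big|\sum_{k\,:\,j\in Z_k}h_{jk}x_k\Big|^2\le\A^2\sum_j\sum_{k\,:\,j\in Z_k}|x_k|^2\lesssim\A^2\sum_k|x_k|^2.\qedhere
    $$
\end{proof}

We next define a tree $\W$ of dyadic arcs. Its root is $\T$, with both endpoints at $1$. The children of $U\in\W$ are the maximal dyadic arcs $W\subset U$ whose closures contain no endpoint of $U$. We write $\ch^n(U)$ for the $n$th generation below $U$, $\ch(U)=\ch^1(U)$, and $W^{(n)}$ for the $n$th ancestor of $W$. Let $3I$ be the arc concentric with $I$ of length $\min\{3|I|,1\}$. Then $3W\subset W^{(1)}$ and $4|W|\le|W^{(1)}|$, and therefore
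    \begin{equation}\label{separation}
    |1-z\overline w|\gtrsim4^n|J|,\quad z\in\overline{S(J)},\quad w\notin S(W),\quad J\in\ch^n(W),\quad n\ge1.
    \end{equation}
Let $T_U$ and $T_U^+$ be the operators whose kernels are $K$ and $|K|$, respectively, restricted to $S(U)^2\setminus\bigcup_{W\in\ch(U)}S(W)^2$. For $a\in\T$, let $\W(a)=\{U\in\W:a\in U\}$.

\begin{lemma}\label{le:chain}
For each $a\in\T$, the operator $\sum_{U\in\W(a)}T_U^+:L^2_\sigma\to L^2_\mu$ has norm $\lesssim\A$.
\end{lemma}

\begin{proof}
For a dyadic arc $I$ with midpoint $z_I$, let $\mathcal E_I$ be the set of pairs $(z,w)$ for which $S(I)$ is the smallest dyadic square containing both points. With an absolute constant $c$ in Lemma~\ref{le:hardy}, we have $\mathcal E_\T\subset\mathcal H_1\cup\mathcal H_{-1}$ and $\mathcal E_I\subset\mathcal H_{z_I}$ for $I\ne\T$. Thus $\|\mathcal E_I\|\lesssim\A$. We claim that
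    \begin{equation}\label{dyadicchain}
    \Big\|\bigcup_{I\,:\,e\in\overline I}\mathcal E_I\Big\|\lesssim\A,\quad e\in\T.
    \end{equation}
Let $e\in\overline I$, $I\ne\T$, and $D_I=D(z_I,|z_I-e|/2)$. A pair in $\mathcal E_I$ lies either in $D_I\times D_I$ or in the set $\mathcal H_e$ with $c/5$ in place of $c$. The discs $D_I$ have bounded overlap. Indeed, if $z\in D_I$, then $|I|\gtrsim|z_I-e|\asymp|z-e|$, and the midpoints of such arcs are separated by a multiple of $|z-e|$. This proves \eqref{dyadicchain}.

The kernel of $T_U^+$ lives on the union of the sets $\mathcal E_I$ over those $I\subset U$ that share an endpoint with $U$. Each dyadic arc $I$ occurs for exactly one $U$. Let $U$ run through $\W(a)$. The arcs $I$ containing $a$ are covered by \eqref{dyadicchain}. The other arcs form at most two decreasing sequences for each $U$, and \eqref{dyadicchain} applies to each sequence. The largest arc in such a sequence does not contain $a$, while its dyadic parent does. These largest arcs are thus pairwise disjoint, and so the corresponding operators form a direct sum.
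\end{proof}

\section{Hilbert space case}\label{sec:hilbert}

Let $b\in L^2_\sigma$ be positive. In this section $\nu$ denotes the measure $d\nu=b^2\,d\sigma$, and $\|\cdot\|_\nu$, $\|\cdot\|_\sigma$ and $\|\cdot\|_\mu$ are $L^2$-norms. For $U\in\W$, set
    $$
    \av f_U=\frac{\int_{S(U)}fb\,d\sigma}{\int_{S(U)}b\,d\sigma},\qquad
    \Delta_Uf=(f-\av f_U)\chi_U-\sum_{W\in\ch(U)}(f-\av f_W)\chi_W,
    $$
and $Mf=\sup_U|\av f_U|\chi_U$. If $\sigma(S(W))=0$, we put $\av f_W=\av f_{W^{(1)}}$. The value of $\Delta_Uf$ on the square of a child $W$ is $d_W=d_W(f)=\av f_W-\av f_U$. We call $b$ \emph{admissible}, with constants $C_0\ge1$ and $0<\theta\le1$, if the following two conditions hold.
\begin{itemize}
\item[(B1)] The operator $M$ and all finite sums $\sum\e_U\Delta_U$ with $|\e_U|\le1$ have norm at most $C_0$ on $L^2_\nu$.
\item[(B2)] Each arc $I$ is contained in an arc $I'$ with $|I'|\le6|I|$ such that
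    $$
    \frac{\sigma(E)}{\sigma(S(I'))}\le C_0\left(\frac{\nu(E)}{\nu(S(I'))}\right)^\theta,\quad E\subset S(I'),
    $$
unless $\sigma(S(I'))=0$.
\end{itemize}
The function $b\equiv1$ is admissible. Averaging over signs in (B1) gives
    \begin{equation}\label{square}
    \sum_W|d_W|^2\nu(S(W))\le\sum_U\|\Delta_Uf\|^2_\nu\lesssim\|f\|_\nu^2,
    \end{equation}
and $\|f\|_\nu^2\asymp\sum_U\|\Delta_Uf\|_\nu^2$ if $f$ is a finite sum of martingale differences. Further, Carleson's embedding holds: if $c_W\ge0$ and $\sum_{W\subset U}c_W\le\nu(S(U))$ for all $U$, then $\sum_Wc_W|\av f_W|^2\le\|Mf\|_\nu^2$. The same notation is used for a positive $b_*\in L^2_\mu$, with $d\nu_*=b_*^2\,d\mu$.

\begin{proposition}\label{pr:Tb}
Let $b\in L^2_\sigma$ and $b_*\in L^2_\mu$ be admissible, and set $\tau_U=\chi_UT(b\chi_U)$ and $\tau_U^*=\chi_UT^*(b_*\chi_U)$. Suppose that
    $$
    \|\tau_U\|_\mu\le\mathcal B\,\nu(S(U))^{\frac12},\qquad\|\tau^*_U\|_\sigma\le\mathcal B\,\nu_*(S(U))^{\frac12},\quad U\in\W.
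    $$
Then
    $$
    |\langle T(bf),b_*g\rangle_\mu|\le C(\om,C_0,\theta)(\A+\mathcal B)\|f\|_\nu\|g\|_{\nu_*}
    $$
for all bounded functions $f$ and $g$ with compact support in $\D$.
\end{proposition}

Multiplying $\mu$ by a constant, we may and do assume that $\A+\mathcal B\le1$. We fix
    $$
    \alpha=\frac{2N+2}\theta\quad\text{and an integer}\quad\kappa\ge N+\alpha.
    $$

\subsection{Polynomial projections}

For a dyadic arc $I$, let $E_I$ and $A_I$ be the orthogonal projections of $L^2_\mu$ onto $\PP\chi_I$ and $\mathbb C\chi_I$, respectively. Set
    $$
    H_I=E_I-A_I,\qquad Q_I=\chi_I-E_I,\qquad R_I=H_I+Q_I.
    $$
For $U\in\W$, set $D_U=Q_U-\sum_{W\in\ch(U)}Q_W$. The $D_U$ are mutually orthogonal projections, and
    \begin{equation}\label{alpert}
    Q_U=\sum_{J\subset U}D_J,\qquad E_Wg=(E_Ug+D_Ug)\chi_W,\quad W\in\ch(U).
    \end{equation}
The same letters denote the corresponding projections of $L^2_\sigma$. Unless stated otherwise, $U$, $W$ and $J$ range over $\W$.

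Let $\la_I(w)=1+|w-z_I|/|I|$ and $\la_1=5\la_0+1$. Lemma~\ref{le:approx} with $z_0=z_I$ and $\ell=5|I|$ gives
    \begin{equation}\label{K1}
    \|Q_IK_w\|_\mu\lesssim\la_I(w)^{-\kappa}\la_I(w')^N\|\chi_IK_{w'}\|_\mu
    \end{equation}
if $\la_I(w),\la_I(w')\ge\la_1$, and hence also whenever $w=w'$. Similarly,
    \begin{equation}\label{K2}
    |T^*(g)(w)|\lesssim\frac1{\la_I(w)}\int_\D|K(z,w)||g(z)|\,d\mu(z),\quad w\in\D,\quad g=Q_Ig.
    \end{equation}

The next lemma is a form of the theorem of Culiuc and Treil \cite{CT}. We reproduce their argument, as it is short.

\begin{lemma}\label{le:CT}
Let $\Phi_U$ be seminorms on $\PP$ such that $\sum_{U\subset J}\Phi_U(\vp)^2\le\|\vp\chi_J\|_\mu^2$ for all $J\in\W$ and $\vp\in\PP$. Then $\sum_U\Phi_U(E_Ug)^2\lesssim\|g\|_\mu^2$ for all $g\in L^2_\mu$.
\end{lemma}

\begin{proof}
By John's theorem we may assume that the seminorms are Hilbertian, and we may also assume that only finitely many of them are nonzero. For $t\ge0$, let $\vp_{J,t}\in\PP\chi_J$ minimize $\|(g-\vp)\chi_J\|_\mu^2+t\sum_{U\subset J}\Phi_U(\vp)^2$, and let $e_t(J)$ be the minimum. Then $e_t(J)\ge t\Phi_J(\vp_{J,t})^2+\sum_{W\in\ch(J)}e_t(W)$, and so $t\sum_J\Phi_J(\vp_{J,t})^2\le e_t(\T)\le\|g\|_\mu^2$.

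The form $\sum_{U\subset J}\Phi_U^2$ is represented on $\PP\chi_J$ by an operator $0\le\mathsf M\le\mathsf I$, and $\vp_{J,t}=(\mathsf I+t\mathsf M)^{-1}E_Jg$. Hence $\det(\mathsf I+t\mathsf M)\vp_{J,t}$ is a polynomial in $t$ of degree less than $\kappa$, and the determinant is at most $(1+t)^\kappa$. By Lagrange interpolation, $E_Jg=\vp_{J,0}$ is a combination of $\vp_{J,1},\dots,\vp_{J,\kappa}$ with bounded coefficients. The assertion follows.
\end{proof}

Apply the lemma to $\Phi_U(\vp)=\|\vp\chi_{F_U}\|_\mu$, where $F_U\subset S(U)$ are disjoint sets. Together with Doob's inequality, this shows that
    \begin{equation}\label{maximal}
    g^\sharp=\sup_U\left(|E_Ug|+|A_Ug|\right)\quad\text{satisfies}\quad\|g^\sharp\|_\mu\lesssim\|g\|_\mu.
    \end{equation}

\begin{lemma}\label{le:zeros}
For each $\vp\in\PP$ there is a set $Z(\vp)\subset\T$ of fewer than $\kappa$ points such that
    $$
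    \sum_{U\subset J,\ U\cap Z(\vp)=\emptyset}\|H_U\vp\|_\mu^2\lesssim\|\vp\chi_J\|_\mu^2,\quad J\in\W.
    $$
\end{lemma}

\begin{proof}
We may assume that $\vp$ is not constant. Let $Z_0$ be its zero set, and let $Z(\vp)=\{\zeta/|\zeta|:\zeta\in Z_0\setminus\{0\}\}$. If $\dist(S(U),Z_0)\ge|U|/10$, then $|\vp(z')-\vp(z)|\lesssim|\vp(z)||U|/\dist(z,Z_0)$ for $z,z'\in S(U)$. The same bound then holds for $|H_U\vp(z)|$, and summing a geometric series at each point $z$ disposes of these arcs.

If $U\ne\T$ and $\dist(S(U),\zeta)<|U|/10$ for some $\zeta\in Z_0$, then $\zeta/|\zeta|\in3U\subset U^{(1)}$. For a fixed $\zeta$, those of these arcs that do not contain $\zeta/|\zeta|$ are therefore pairwise disjoint. For them, and for $\T$, we use $\|H_U\vp\|_\mu\le\|\vp\chi_U\|_\mu$.
\end{proof}

\subsection{The off-diagonal part}

\begin{lemma}\label{le:off}
We have $\sum_U|\langle T_UR_Uf,R_Ug\rangle_\mu|\lesssim\|f\|_\sigma\|g\|_\mu$ for $f\in L^2_\sigma$ and $g\in L^2_\mu$.
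\end{lemma}

\begin{proof}
We begin by showing that
    \begin{equation}\label{oneside}
    \sum_U\big\|T_U^+|H_Uf|\big\|_\mu^2\lesssim\|f\|_\sigma^2.
    \end{equation}
By Lemma~\ref{le:CT}, it suffices to take $f=\vp\chi_J$ and to sum over $U\subset J$. Each $T_U^+$ has norm $\lesssim1$ by Lemma~\ref{le:chain}, so Lemma~\ref{le:zeros} covers the arcs that miss $Z(\vp)$. For $a\in Z(\vp)$, the sum over $U\in\W(a)$ is at most $\|\sum_{U\in\W(a)}T_U^+f^\sharp\|_\mu^2\lesssim\|f\|_\sigma^2$. This proves \eqref{oneside}, and the dual estimate holds by symmetry.

Write $Q_U=\sum_{n\ge0}D_{U,n}$ with $D_{U,n}=\sum_{J\in\ch^n(U)}D_J$. Then $\sum_U\|D_{U,n}g\|_\mu^2\le\|g\|_\mu^2$ for each $n$. By \eqref{separation} and \eqref{K2},
    $$
    |\langle T_Uh,D_{U,n}g\rangle_\mu|\lesssim4^{-n}\langle T_U^+|h|,|D_{U,n}g|\rangle_\mu,\quad h\in L^2_\sigma,
    $$
and likewise on the other side. Hence the pairs $(D_{U,k}f,D_{U,n}g)$ contribute at most a constant times $4^{-\max\{k,n\}}\|f\|_\sigma\|g\|_\mu$. By \eqref{oneside} and its dual, the pairs $(H_Uf,D_{U,n}g)$ and $(D_{U,n}f,H_Ug)$ contribute at most a constant times $4^{-n}\|f\|_\sigma\|g\|_\mu$.

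It remains to bound $\Gamma_\T$, where
    $$
    \Gamma_J(f,g)=\sum_{U\subset J}\e_U\langle T_UH_Uf,H_Ug\rangle_\mu,
    $$
$|\e_U|\le1$, and only finitely many $\e_U$ are nonzero. We have
    \begin{equation}\label{Gtest}
    |\Gamma_J(\vp,g)|\lesssim\|\vp\chi_J\|_\sigma\|g\chi_J\|_\mu,\quad\vp\in\PP,
    \end{equation}
and the dual estimate. Indeed, the arcs that miss $Z(\vp)$ are handled by Lemma~\ref{le:zeros} and the dual of \eqref{oneside}. The arcs containing $a\in Z(\vp)$ contribute at most $\langle\sum_{U\in\W(a)}T_U^+(\vp\chi_J)^\sharp,(g\chi_J)^\sharp\rangle_\mu$, to which Lemma~\ref{le:chain} and \eqref{maximal} apply.

Since $H_UD_J=0$ unless $U\subsetneq J$, the identities \eqref{alpert} give
    $$
    \Gamma_\T(f,g)=\Gamma_\T(E_\T f,E_\T g)+\sum_J\Big(\Gamma_J(E_Jf,D_Jg)+\Gamma_J(D_Jf,E_Jg)+\sum_{W\in\ch(J)}\Gamma_W(D_Jf,D_Jg)\Big).
    $$
The function $D_Jf$ is a polynomial on each $S(W)$, $W\in\ch(J)$. Thus \eqref{Gtest} bounds the first and the last terms. For the second term, let $\Phi_J(\vp)$ be the norm of the functional $h\mapsto\Gamma_J(\vp,D_Jh)$. If $J\subset J_0$, then $\Gamma_J(\vp,D_Jh)=\Gamma_{J_0}(\vp,D_Jh)$. Hence $\sum_{J\subset J_0}\Phi_J(\vp)^2\lesssim\|\vp\chi_{J_0}\|_\sigma^2$ by \eqref{Gtest} and orthogonality. Lemma~\ref{le:CT} now yields $\sum_J\Phi_J(E_Jf)\|D_Jg\|_\mu\lesssim\|f\|_\sigma\|g\|_\mu$. The third term is symmetric to the second.
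\end{proof}

\subsection{The diagonal part}

In the next two lemmas, $f$ is a finite sum of martingale differences $\Delta_Uf$, and $d_\T=\av f_\T=0$.

\begin{lemma}\label{le:H}
We have $\left|\sum_Wd_W\langle\tau_W,H_Wg\rangle_\mu\right|\lesssim\|f\|_\nu\|g\|_\mu$ for $g\in L^2_\mu$.
\end{lemma}

\begin{proof}
Define
    $$
    \Phi_U(g)=\sup\Big\{\Big|\sum_{W\in\ch(U)}d_W(h)\langle\tau_W,H_Wg\rangle_\mu\Big|:h=\Delta_Uh,\ \|h\|_\nu\le1\Big\}.
    $$
Then $\Phi_U(g)\le\|g\chi_U\|_\mu$, and so $\Phi_U(g)\le\Phi_U(E_Ug)+\|D_Ug\|_\mu$ by \eqref{alpert}. In view of \eqref{square}, it suffices to verify the hypothesis of Lemma~\ref{le:CT} up to a constant. By duality, this amounts to
    $$
    \sum_{W\subsetneq J}|d_W(h)||\langle\tau_W,H_W\vp\rangle_\mu|\lesssim\|h\|_\nu\|\vp\chi_J\|_\mu
    $$
for finite sums $h$ of martingale differences. The arcs that miss $Z(\vp)$ are covered by \eqref{square} and Lemma~\ref{le:zeros}. By \eqref{maximal}, it remains to show that
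    \begin{equation}\label{variation}
    \Big\|\sum_{W\in\W(a)}|d_W(h)||\tau_W|\Big\|_\mu\lesssim\|h\|_\nu,\quad a\in\T.
    \end{equation}
Let $V=\sum_{W\in\W(a)}|d_W(h)|\chi_W$. Each arc has at most one child in $\W(a)$. Hence $V\le M(\sum\e_U\Delta_Uh)$ for suitable $|\e_U|\le1$, and $\|V\|_\nu\lesssim\|h\|_\nu$ by (B1).

Let $\mathcal R$ be the family of arcs outside $\W(a)$ whose parents belong to $\W(a)$. These arcs are pairwise disjoint, and $V$ takes a constant value $V_R$ on $S(R)$ for each $R\in\mathcal R$. For $W\in\W(a)$,
    $$
    \tau_W=\sum_{U\in\W(a),\,U\subset W}T_U(b)+\sum_{R\in\mathcal R,\,R\subset W}\tau_R.
    $$
Therefore the function in \eqref{variation} is at most $\sum_{U\in\W(a)}T_U^+(bV)+\sum_{R\in\mathcal R}V_R|\tau_R|$. Its norm is $\lesssim\|V\|_\nu$ by Lemma~\ref{le:chain} and the testing hypothesis.
\end{proof}

\begin{lemma}\label{le:Q}
We have $\left\|\sum_Wd_WQ_W\tau_W\right\|_\mu\lesssim\|f\|_\nu$.
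\end{lemma}

\begin{proof}
By \eqref{alpert}, the square of the left hand side is
    \begin{equation}\label{goal}
    \sum_J\Big\|D_JT\Big(b\sum_{W\supset J}d_W\chi_W\Big)\Big\|_\mu^2.
    \end{equation}
Let $L=L(J)$ be the smallest dyadic arc that maximizes $|I|^{-\alpha}\nu(S(3I))$ among the dyadic arcs $I\supset J$. Note that $L(U)=L$ whenever $J\subset U\subset L$. The set $\{\la_I\le\la\}$ is contained in $S(3\widetilde I)$, where $\widetilde I\supset I$ is the smallest dyadic arc with $|\widetilde I|\ge\min\{1,\la|I|\}$. Hence, for $\la\ge1$,
    \begin{equation}\label{record}
    \nu(\{\la_L\le\la\})\lesssim\la^\alpha\nu(S(3L)),\qquad
    \nu(\{\la_J\le\la\})\lesssim\left(\frac{\la|J|}{|L|}\right)^\alpha\nu(S(3L)).
    \end{equation}
Let $G(J)$ be the smallest arc of $\W$ containing $3L(J)$. By \eqref{separation}, we can fix $n_0\in\N$ so that $\la_J\ge\la_1$ outside $S(J')$, where $J'=J^{(n_0)}$. We split the arcs $W\supset J$ into three classes:
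\begin{itemize}
\item[(I)] those with $W\supsetneq G(J)$;
\item[(II)] those with $W\supset J'$ and $W^{(1)}\subset L(J)$;
\item[(III)] the rest.
\end{itemize}

If $W^{(1)}\supsetneq L(J)$, then $G(J)\subset W^{(2)}$ or $W^{(1)}=\T$. Thus class (III) has at most $n_0+3$ members. Its contribution to \eqref{goal} is at most $(n_0+3)\sum_W|d_W|^2\|\tau_W\|_\mu^2\lesssim\|f\|_\nu^2$.

\smallskip
\emph{Class} (I). We first prove that
    \begin{equation}\label{tail}
    \sum_{J\,:\,G(J)\in\ch^n(W)}\|D_JT(b(1-\chi_W))\|_\mu^2\lesssim4^{-n}\nu(S(W)),\quad n\ge1.
    \end{equation}
Fix $G\in\ch^n(W)$, and let $L$ run through the maximal arcs among those $L(J)$ for which $G(J)=G$. By \eqref{separation}, $\la_L\gtrsim4^n$ outside $S(W)$. Hence \eqref{K1}, the Cauchy--Schwarz inequality and \eqref{record} give
    \begin{align*}
    \|Q_LT(b(1-\chi_W))\|_\mu^2
    &\lesssim\int_{\D\setminus S(W)}\la_L^{2N-2\kappa}\,d\nu\int_{\D\setminus S(W)}\|\chi_LK_w\|_\mu^2\,d\sigma(w)\\
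    &\lesssim4^{-n}\nu(S(G))\int_{\D\setminus S(W)}\|\chi_LK_w\|_\mu^2\,d\sigma(w),
    \end{align*}
because $2\kappa-2N\ge\alpha+1$. The arcs $L$ are disjoint and contained in $G$, so the last integrals add up to $\lesssim1$ by \eqref{HS}. Since $\sum_{J\subset L}D_J\le Q_L$, summation over $G$ yields \eqref{tail}.

If $G=G(J)\ne\T$, then
    $$
    \sum_{W\supsetneq G}d_W\chi_W=\av f_{G^{(1)}}-\sum_{n\ge1}d_{G^{(n)}}\left(1-\chi_{G^{(n)}}\right).
    $$
By \eqref{tail}, \eqref{square} and Minkowski's inequality in $n$, the last sum contributes $\lesssim\|f\|_\nu^2$ to \eqref{goal}. The first term contributes $\sum_Wc_W|\av f_W|^2$, where $c_W=\sum_{G(J)\in\ch(W)}\|D_JT(b)\|_\mu^2$. Splitting $b=b\chi_U+b(1-\chi_U)$ and using \eqref{tail}, we obtain
    $$
    \sum_{W\subset U}c_W\lesssim\|\tau_U\|_\mu^2+\sum_{n\ge1}4^{-n}\nu(S(U))\lesssim\nu(S(U)).
    $$
Carleson's embedding completes the estimate for class (I).

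\smallskip
\emph{Class} (II). Fix a dyadic arc $L$. Let $\mathcal V$ be the family of those $J$ with $L(J)=L$ for which class (II) is not empty. For $J\in\mathcal V$, put
    $$
    \e_J^2=\int_{S(L)\setminus S(J')}\|Q_JK_w\|_\mu^2\,d\sigma(w).
    $$
We claim that
    \begin{equation}\label{valley}
    \sum_{J\in\mathcal V}\e_J^2\lesssim1.
    \end{equation}
Let $|L|=2^k|J|$, and let $S$ be the square $S(I')$ that (B2) provides for $I=3L$. We may assume $\sigma(S)>0$. By (B2) and \eqref{record},
    \begin{equation}\label{light}
    \sigma(S\cap\{\la_J\le\la\})\lesssim(\la2^{-k})^{\alpha\theta}\sigma(S),\quad\la\ge1.
    \end{equation}
Thus there is a constant $k_0$ such that, for $k\ge k_0$, the set $S\cap\{\la_J>\la_1\}$ carries at least half of $\sigma(S)$. By \eqref{HS}, this set contains a point $w'$ with $\|\chi_JK_{w'}\|_\mu^2\lesssim1/\sigma(S)$. Since $\la_J(w')\lesssim2^k$ and $2\kappa>\alpha\theta$, the estimates \eqref{K1} and \eqref{light} give
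    $$
    \e_J^2\lesssim\frac{2^{2Nk}}{\sigma(S)}\int_S\la_J^{-2\kappa}\,d\sigma\lesssim2^{(2N-\alpha\theta)k}=4^{-k}.
    $$
For $k<k_0$ we have $\e_J\lesssim1$ directly from \eqref{HS}. There are at most $2^k$ arcs $J$ for each $k$, and \eqref{valley} follows.

Let $h_L=\sum_{L(U)=L}\Delta_Uf$. For $J\in\mathcal V$, let $F_J$ be the sum of $d_W\chi_W$ over class (II). If $W$ is in this class, then the sum of $d_{W'}$ over the members $W'\supset W$ of the class equals $\av{h_L}_W$. Therefore $F_J$ is supported in $S(L)$, $|F_J|\le Mh_L$, and $F_J=\av{h_L}_{J'}$ on $S(J')$. It follows that
    $$
    \|D_JT(bF_J)\|_\mu\le|\av{h_L}_{J'}|\,\|D_J\tau_{J'}\|_\mu+\e_J\|Mh_L\|_\nu.
    $$
If $J'\subset U\subset L$, then $\|D_J\tau_{J'}\|_\mu\le\|D_J\tau_U\|_\mu+\e_J\nu(S(U))^{\frac12}$. Hence \eqref{valley} gives
    $$
    \sum_{J\in\mathcal V,\ J'\subset U}\|D_J\tau_{J'}\|_\mu^2\lesssim\nu(S(U))
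    $$
for $U\subset L$, and then for all $U$ by passing to the maximal arcs $J'$. Carleson's embedding, \eqref{valley} and (B1) now yield $\sum_{J\in\mathcal V}\|D_JT(bF_J)\|_\mu^2\lesssim\|h_L\|_\nu^2$. Finally, $\sum_L\|h_L\|_\nu^2\lesssim\sum_U\|\Delta_Uf\|_\nu^2\lesssim\|f\|_\nu^2$.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:Tb}}

We start with two observations. The first is that
    \begin{equation}\label{fubini}
    \langle\tau_U,b_*\rangle_\mu=\langle b,\tau_U^*\rangle_\sigma,\quad U\in\W.
    \end{equation}
Let $\delta_U$ be the difference of the two sides. Fubini's theorem applies to $T_U$ by Lemma~\ref{le:chain}, so $\delta_U=\sum_{W\in\ch(U)}\delta_W$. Iterating, and using $|\delta_W|^2\le4\nu(S(W))\nu_*(S(W))$, we obtain $|\delta_U|^2\le4\nu(\D)\nu_*(\{1-|z|\le4^{-n}\})$ for all $n$. Thus $\delta_U=0$.

Set $F_U=b(f-\av f_U)\chi_U$ and $G_U=b_*(g-\av g_U)\chi_U$. These functions have vanishing integrals with respect to $\sigma$ and $\mu$, respectively, so they are fixed by $R_U$. The second observation concerns linear or conjugate-linear functionals $\Lambda_U$ on $L^2_\mu$ such that $\Lambda_U(h)=\Lambda_U(h\chi_U)$ and $\sum_U|\Lambda_U(h)|\le\|h\|_\mu$ for all $h$. They satisfy
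    \begin{equation}\label{transfer}
    \sum_U|\Lambda_U(G_U)|\lesssim\|g\|_{\nu_*}.
    \end{equation}
To see this, it suffices to estimate $\sum_U|\av g_U||\Lambda_U(b_*)|$. Let $O_j=\{Mg>2^j\}$, and let $\e_j$ be independent random signs. If $2^j<|\av g_U|\le2^{j+1}$, then $S(U)\subset O_j$, and so
    $$
    2^j|\Lambda_U(b_*)|\le\mathbb E\Big|\Lambda_U\Big(b_*\sum_i\e_i2^i\chi_{O_i}\Big)\Big|.
    $$
Summing over $U$, and using $\sum_i2^i\chi_{O_i}\le2Mg$, we get \eqref{transfer}.

Put $e_W=d_W(g)$ for $W\ne\T$, and in this proof let $d_\T=\av f_\T$ and $e_\T=\av g_\T$. On the square of $W\in\ch(U)$ we have $F_U=F_W+d_Wb$ and $G_U=G_W+e_Wb_*$. Hence
    $$
    \langle TF_U,G_U\rangle_\mu=\langle T_UF_U,G_U\rangle_\mu+\sum_{W\in\ch(U)}\langle T(F_W+d_Wb\chi_W),G_W+e_Wb_*\chi_W\rangle_\mu.
    $$
Since $f$ and $g$ have compact support, only finitely many $F_U$ and $G_U$ are nonzero. Iteration and \eqref{fubini} give
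    \begin{align*}
    \langle T(bf),b_*g\rangle_\mu&=\sum_U\langle T_UF_U,G_U\rangle_\mu+\sum_Wd_W\langle\tau_W,G_W\rangle_\mu\\
    &\quad+\sum_W\overline{e_W}\langle F_W,\tau_W^*\rangle_\sigma+\sum_Wd_W\overline{e_W}\langle\tau_W,b_*\rangle_\mu.
    \end{align*}
The terms with $W=\T$ are bounded by the testing hypothesis, and so is the last sum, in view of \eqref{square}. The first sum is bounded by Lemma~\ref{le:off} and two applications of \eqref{transfer}, one for each measure. For the second sum, set
    $$
    \Lambda_U(h)=\sum_{W\in\ch(U)}d_W\langle\tau_W,R_Wh\rangle_\mu.
    $$
Lemmas~\ref{le:H} and~\ref{le:Q}, applied to $\sum\e_U\Delta_Uf$ with suitable $|\e_U|=1$, show that $\sum_U|\Lambda_U(h)|\lesssim\|f\|_\nu\|h\|_\mu$. Moreover,
    $$
    \sum_{W\ne\T}d_W\langle\tau_W,G_W\rangle_\mu=\sum_U\Lambda_U(G_U)-\sum_{W\ne\T}d_W\overline{e_W}\langle\tau_W,R_Wb_*\rangle_\mu.
    $$
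This is $\lesssim\|f\|_\nu\|g\|_{\nu_*}$ by \eqref{transfer} and \eqref{square}. The third sum is symmetric to the second, and the proposition is proved.\hfill$\Box$

\section{Strong and weak type inequalities}\label{sec:Lp}

We give $Y$ its norm as the associate space of $Y'$. The $\ell^2$-bound of a family $\Gamma$ of operators is the best constant in
    $$
    \Big\|\Big(\sum_j|R_jh_j|^2\Big)^{\frac12}\Big\|\le C\Big\|\Big(\sum_j|h_j|^2\Big)^{\frac12}\Big\|,\quad R_j\in\Gamma.
    $$
By Krivine's theorem \cite[Theorem~1.f.14]{LT}, the $\ell^2$-bound of a single operator between Banach lattices is comparable to its norm. We call a linear operator $R$ on bounded functions \emph{normal} if $Rh$ is bounded and $R(h\chi_{\Omega_n})\to Rh$ almost everywhere whenever the sets $\Omega_n$ increase to the whole space. The following lemma is a variant of the factorization theorem in \cite[Section~2.3]{KLW}.

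\begin{lemma}\label{le:weights}
Let $\Gamma_1$, $\Gamma_2$ and $\Gamma_3$ be families of normal operators from $X$ to $X$, from $Y$ to $Y$ and from $X$ to $Y$, with $\ell^2$-bounds at most $C_1,C_2,C_3>0$. Let $f$ and $g$ be bounded, with $\|f\|_X\le1$ and $\|g\|_{Y'}\le1$. Then there are positive functions with $u,u^{-1}\in L^1_\sigma$ and $v,v^{-1}\in L^1_\mu$ such that
    $$
    \int_\D|f|^2u\,d\sigma\lesssim1,\qquad\int_\D|g|^2v^{-1}\,d\mu\lesssim1,
    $$
and the members of $\Gamma_i$ have norm at most $6C_i$ when $X$ and $Y$ are replaced by $L^2(u\,d\sigma)$ and $L^2(v\,d\mu)$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the union of two copies of $\D$, with the measure $\varrho=\sigma\oplus\mu$ and the norm $\|(h_1,h_2)\|=\|h_1\|_X+\|h_2\|_Y$. The family $\Gamma=\bigcup_i\Gamma_i/(3C_i)$ acts on $L^\infty(\Omega)$ and has $\ell^2$-bound at most $1$. Put $f_0=\frac12(|f|+\e,\e)$ and $g_0=\frac12(\e,|g|+\e)$. If $\e>0$ is small, then $\|f_0\|\le1$ and $\int|h|g_0\,d\varrho\le\|h\|$ for all $h$.

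Let $\mathcal K$ be the set of real $\psi\in L^\infty(\Omega)$ such that
    $$
    \psi\ge h^2+\sum_j\left(4|h_j|^2-|R_jh_j|^2\right)
    $$
for some bounded $h\ge0$ with $\int hg_0\,d\varrho\ge1$ and finitely many $R_j\in\Gamma$ and $h_j\in L^\infty(\Omega)$. This set is convex. Suppose that $\psi\in\mathcal K$ and $\psi\le\la^2f_0^2$ with $\la\ge0$, and let $x=\|(\sum|h_j|^2)^{1/2}\|$. Moving the negative terms to the other side and taking square roots and norms, we get $\max\{1,2x\}\le\la+x$. Hence $\la\ge\frac12$. Thus $\mathcal K$ misses the open convex set $\{\psi:\operatorname{ess\,sup}\psi/f_0^2<\frac14\}$.

The Hahn--Banach theorem gives a positive functional $\Lambda$ on $L^\infty(\Omega)$ with $\Lambda(f_0^2)=1$ and $\Lambda\ge\frac14$ on $\mathcal K$. By homogeneity,
    $$
    \Lambda(|Rh|^2)\le4\Lambda(|h|^2),\qquad\left(\int|h|g_0\,d\varrho\right)^2\le4\Lambda(|h|^2),\quad R\in\Gamma,\quad h\in L^\infty(\Omega).
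    $$
By the Yosida--Hewitt theorem \cite{YH}, $\Lambda$ is the sum of a measure $w\,d\varrho$, with $w\ge0$, and of a positive functional that vanishes on $\chi_{\Omega_n}$ for some sets $\Omega_n$ increasing to $\Omega$. Apply the two inequalities to $h\chi_{\Omega_n}$ and use Fatou's lemma. It follows that they remain valid with $w\,d\varrho$ in place of $\Lambda$. The second one then gives $\int g_0^2w^{-1}\,d\varrho\le4$, and clearly $\int f_0^2w\,d\varrho\le1$. Take $(u,v)=w$.
\end{proof}

\begin{Prf}{Theorem~\ref{th:main}}
For positive $u$ and $v$ as in Lemma~\ref{le:weights}, write $d\widetilde\sigma=u^{-1}\,d\sigma$ and $d\widetilde\mu=v\,d\mu$. The map $h\mapsto uh$ is an isometry from $L^2(u\,d\sigma)$ onto $L^2_{\widetilde\sigma}$. It transforms $P_{\om,\sigma}$ into $P_{\om,\widetilde\sigma}$, and similarly for the truncated operators.

Assume (i). Krivine's theorem gives $\mathcal T+\mathcal T^*\lesssim\|T\|$. It also shows that $\Gamma_3=\{\chi_{D(0,r)}T:r<1\}$ has $\ell^2$-bound $\lesssim\|T\|$. Let $f=(\sum|f_j|^2)^{1/2}$ and $g$ be bounded functions in the unit balls of $X$ and $Y'$, and apply Lemma~\ref{le:weights}. Then $P_{\om,\widetilde\sigma}:L^2_{\widetilde\sigma}\to L^2_{\widetilde\mu}$ has norm $\lesssim\|T\|$. By Lemma~\ref{le:HS}, so do the operators $P^+_{\om,\sigma,I}:L^2(u\,d\sigma)\to L^2(v\,d\mu)$. Therefore
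    $$
    \int_\D\Big(\sum_j|P^+_{\om,\sigma,I_j}(f_j)|^2\Big)^{\frac12}|g|\,d\mu
    \lesssim\|T\|\left(\int_\D f^2u\,d\sigma\int_\D|g|^2v^{-1}\,d\mu\right)^{\frac12}\lesssim\|T\|.
    $$
Thus $\mathcal M\lesssim\|T\|$. The same argument applies to the adjoints of the operators $P^+_{\om,\mu,I}$, and gives $\mathcal M^*\lesssim\|T\|$.

Assume now (ii), and let $\mathcal N=\mathcal T+\mathcal T^*+\mathcal M+\mathcal M^*$. Fix $1<s<\min\{2,p,q'\}$ and $\theta=1/s'$. Let $\mathcal I$ be the union of the dyadic grid and its rotation by the angle $2\pi/3$. Each arc $I$ lies in some $I'\in\mathcal I$ with $|I'|\le6|I|$, see \cite{Mei}. Form the averages $\av\cdot_U$ and the differences $\Delta_U$ with respect to $\sigma$. Let $\Gamma(\sigma)$ consist of the following operators:
\begin{itemize}
\item[(a)] the finite sums $\sum\e_U\Delta_U$ with $|\e_U|\le1$;
\item[(b)] the maps $h\mapsto\sum\av h_U\chi_{F_U}$, for finitely many disjoint sets $F_U\subset S(U)$;
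\item[(c)] the maps $h\mapsto\left(\frac{\sigma(S)}{\sigma(E)}\right)^\theta\frac{\chi_S}{\sigma(S)}\int_Eh\,d\sigma$, where $S=S(I)$, $I\in\mathcal I$, $E\subset S$ and $\sigma(E)>0$.
\end{itemize}
By H\"older's inequality, the function in (c) is dominated on $S$ by the $s$th root of the mean of $|h|^s$ over $S$. We use Burkholder's inequality for differentially subordinate $\ell^2$-valued martingales, and Doob's maximal inequality in $L^r(\ell^t)$ for $1<r,t<\infty$. Both hold for arbitrary filtrations, see \cite{HNVW}. They show that $\Gamma(\sigma)$ is $\ell^2$-bounded on $L^r_\sigma$ for every $s<r<\infty$, with a bound independent of $\sigma$. By real interpolation, $\Gamma(\mu)$ is likewise $\ell^2$-bounded on $Y'$.

Let $\Gamma_1=\Gamma(\sigma)$, and let $\Gamma_2$ consist of the adjoints of the members of $\Gamma(\mu)$. Let $\Gamma_3$ consist of the operators $P^+_{\om,\sigma,I}$ and
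    $$
    h\mapsto\av h_U\,\chi_{D(0,r)}\chi_UT(\chi_U),\quad U\in\W,\quad r<1,
    $$
together with the adjoints of the corresponding operators with $\sigma$ and $\mu$ interchanged. All these operators are normal. By \eqref{testing}, \eqref{muck}, their duals and Doob's inequality, $\Gamma_3$ has $\ell^2$-bound $\lesssim\mathcal N$.

Let $f$ and $g$ be bounded compactly supported functions in the unit balls of $X$ and $Y'$, and take $u$ and $v$ from Lemma~\ref{le:weights}. We apply Proposition~\ref{pr:Tb} to the measures $\widetilde\sigma$ and $\widetilde\mu$, with $b=u$ and $b_*=v^{-1}$. Thus
    $$
    b\,d\widetilde\sigma=d\sigma,\quad d\nu=u\,d\sigma,\qquad b_*\,d\widetilde\mu=d\mu,\quad d\nu_*=v^{-1}\,d\mu.
    $$
The operators (a) and (b) give (B1) for $b$. The bound for (c) on $L^2_\nu$ reads
    $$
    \widetilde\sigma(E)\nu(S)\lesssim\sigma(S)^2\left(\frac{\sigma(E)}{\sigma(S)}\right)^{2\theta}.
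    $$
Since $\sigma(S)^2\le\widetilde\sigma(S)\nu(S)$, this implies $\widetilde\sigma(E)/\widetilde\sigma(S)\lesssim(\sigma(E)/\sigma(S))^{2\theta}$. The case $E=S$ gives $\sigma(E)^2\le\nu(E)\widetilde\sigma(S)\lesssim\sigma(S)^2\nu(E)/\nu(S)$. These two estimates combine to give (B2). By duality, $\Gamma(\mu)$ is uniformly bounded on $L^2_{\nu_*}$, and so $b_*$ is admissible as well.

The bounds for $\Gamma_3$ give $\A(\widetilde\sigma,\widetilde\mu)\lesssim\mathcal N$ by Lemma~\ref{le:HS}. They also give $\mathcal B\lesssim\mathcal N$, on taking $h=\chi_U$ and letting $r\to1^-$. Consequently,
    $$
    \left|\int_\D T(f)\overline g\,d\mu\right|\lesssim\mathcal N\|f\|_\nu\|g\|_{\nu_*}\lesssim\mathcal N,
    $$
and hence $\|T(f)\|_Y\lesssim\mathcal N\|f\|_X$. For a general $f\in X$, the images of its truncations converge pointwise to $T(f)$, and the Fatou property of $Y$ finishes the proof.
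\end{Prf}

\section{Necessity of the doubling condition}\label{sec:sharp}

\begin{Prf}{Theorem~\ref{th:sharp}}
If $\om\in\DD$, then (ii) and (iii) follow from Lemma~\ref{le:HS} and Proposition~\ref{pr:Tb} with $b=b_*=1$.

For the converse implications, put $s_n=\log(m(n)/m(n+1))$. The moments are log-convex and $\widehat\om>0$, so $s_n$ decreases to zero. It suffices to show that $s_n\lesssim1/n$ for large $n$, because this gives \eqref{moments}. For $t>0$, let $\sigma=\mu$ be the normalized arc length on the circle $|z|=e^{-t/2}$. Then $P_{\om,\sigma}$ multiplies the $n$th Fourier coefficient by $a_n=e^{-nt}/m(n)$ if $n\ge0$, and by zero if $n<0$. Its norm is $\max_na_n$, and $\log(a_{n+1}/a_n)=s_n-t$.

Assume (ii). For $t\le1$, choose in \eqref{scalar} an arc with $1-e^{-t/2}\le|I|<2(1-e^{-t/2})$. The restriction on $w$ is then void, and we obtain
    $$
    t\sum_na_n^2\le C_1\max_na_n^2.
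    $$
Let $j$ be large, $t=s_j$ and $h=\lceil e^2C_1/s_j\rceil$. Then $a_j=\max_na_n$. If $s_j-s_{j+h}\le1/h$, then $a_n\ge a_j/e$ for $j\le n\le j+h$, which contradicts the last inequality. Thus $s_{j+h}\le(1-c)s_j$ with a constant $c>0$. Iterating this step produces indices $j_k$ such that $s_{j_k}$ decreases geometrically and $j_{k+1}-j_k\lesssim1/s_{j_k}$. Hence $j_{k+1}\lesssim1/s_{j_k}$, and $s_n\lesssim1/n$.

Assume (iii). On the circle, a test function $f=\vp\chi_E$ is a polynomial of bounded degree restricted to an arc $I$. Rescaling and the equivalence of norms in finite dimensions show that its total variation is $\lesssim|I|^{-1/2}\|f\|_2$. Since $\|f\|_1\le|I|^{1/2}\|f\|_2$, its Fourier coefficients satisfy $|\widehat f(n)|^2\lesssim\|f\|_2^2/n$ for $n\ge1$. Let $a_{n_t}=\max_na_n$ with $n_t\ge1$, and let $0<\e<\frac12$. Then
    $$
    a_{n_t}^2\lesssim\mathcal T_\kappa^2\lesssim\left(\e+\frac1{n_t}\right)a_{n_t}^2+\max_{|n-n_t|\ge\e n_t}a_n^2.
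    $$
Thus we can fix $\e>0$ such that, whenever $n_t$ is large, $a_n\ge\e a_{n_t}$ for some $n$ with $|n-n_t|\ge\e n_t$.

Let $j$ be large and $j'=j+\lfloor\e j/2\rfloor$. Suppose that $\gamma=(s_j-s_{j'})/2>0$, and take $t=(s_j+s_{j'})/2$. Then $j\le n_t\le j'$ and $a_n\le a_{n_t}e^{-\gamma\dist(n,[j,j'])}$ for all $n$. The index $n$ found above lies at distance at least $\e j/2$ from $[j,j']$. Hence $\e\le e^{-\gamma\e j/2}$, that is, $s_j-s_{j'}\lesssim1/j$. Summing along the geometrically increasing sequence $j,j',j'',\dots$ gives $s_j\lesssim1/j$.
\end{Prf}

\begin{Prf}{Corollary~\ref{co:toeplitz}}
We may assume that $g\not\equiv0$. If $h\in L^2_\om$ is orthogonal to $A^2_\om$, then $P_\om(\overline gh)=0$, because $gK_z\in A^2_\om$ for each $z\in\D$. Hence the Toeplitz product has the same norm on $A^2_\om$ as on $L^2_\om$. The substitution $h=gh_1$ shows that this norm is $\|P_{\om,\sigma}\|_{L^2_\sigma\to L^2_\mu}$, and Theorem~\ref{th:sharp} applies.
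\end{Prf}

We close with an example which shows that $|K|$ cannot be replaced in \eqref{muck} or \eqref{scalar} by its majorant $\Psi(|1-z\overline w|)$, even when $\om\asymp1$. Let $\om=1+\e^{-2}\chi_{D(0,\e)}$, so that $m(n)=(1+\e^{2n})/(n+1)$. As $\e\to0^+$, the kernel converges locally uniformly to $(1-z\overline w)^{-2}-\frac12$, which vanishes when $z\overline w=1-\sqrt2$. By Hurwitz's theorem, for small $\e$ there are $z_0,w_0\in\D$ with $K(z_0,w_0)=0$. If $\sigma$ and $\mu$ are point masses at $w_0$ and $z_0$, then $P_{\om,\sigma}:L^p_\sigma\to L^q_\mu$ is the zero operator, however large the two masses are.

\end{document}
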